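# Optimal Random Variables for Sensing: General Theory and the Exact Cost of Inferring an External Ligand Concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest uncertainty with which an external concentration can be inferred, at given dissipation, from a time-additive random variable of a cell's internal network. For an arbitrary receptor, the optimum over all internal networks and all such variables is given by a finite-dimensional variational formula, and a weighted activity reaches it. For ligand binding we solve the problem in closed form. Dissipating $4m\,\mathrm{artanh}\,m$ per binding event improves on the Berg and Purcell limit by at most a factor $1+m^2$. This bound allows for many binding sites, cooperativity and feedback, and it is sharp for every equilibrium receptor. We also obtain the exact optimum for the time spent in a cluster of states and, with a single binding site, for currents. These two variables approach the maximum likelihood limit only as the inverse of the dissipation, whereas the activity approaches it exponentially.

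## I. Introduction

A cell that measures how long a receptor is occupied estimates a ligand concentration with a squared relative uncertainty of two divided by the number of binding events [1]. Maximum likelihood estimation from the full binding record halves this value [2]. A cell, however, has access to this record only through internal molecules.

Barato and Seifert [3] extended Koza's method [4] to the dispersion of the time spent in a cluster of states. They then compared three random variables of a protein coupled to a two-state receptor: its current, its activity, and the time it is phosphorylated. Only the activity gave a finite uncertainty in equilibrium, where it could reach the Berg and Purcell limit. They asked whether dissipation constrains the activity and the time spent in a cluster in a universal way, as it does currents [5,6].

Several partial answers exist. Lang et al. [7] found numerically that driven receptors can beat the Berg and Purcell limit. Harvey, Lahiri and Ganguli [8] bounded this gain for the time spent bound. Pietzonka and Coghi [9] derived optimal bounds on the fluctuations of counting observables, and fluctuation-response relations [10–12] connect dispersion with sensitivity. These works do not determine the best inference that an internal network can perform at given dissipation, or which random variable performs it.

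Here we settle both questions. We give the exact optimum for an arbitrary receptor and show that the activity reaches it at every dissipation. For ligand binding we find the exact optimum separately for each of the three types of variable in Ref. [3].

Section II contains expressions for dispersion and response. The general optimum is given in Sec. III and applied to ligand binding in Sec. IV, and Sec. V concludes. Appendix A provides the basic tools and Appendix B proves the result of Sec. III. The bounds of Sec. IV are proved in Appendix C and shown to be sharp in Appendix D.

## II. Dispersion and response for both classes

We consider an irreducible Markov process with finitely many states and rates $w_{ij}$ that depend smoothly on a concentration $c$. A link is a pair of states with $w_{ij}>0$, and we require $w_{ji}>0$ on every link. The stationary distribution $P_i$ defines the flux $\phi_{ij}=P_iw_{ij}$, the current $J_{ij}=\phi_{ij}-\phi_{ji}$ and the activity $A_{ij}=\phi_{ij}+\phi_{ji}$. With $k_BT=1$, the entropy production is

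$$\sigma_{\rm tot}=\sum_{\rm links}2J_{ij}\,\mathrm{artanh}\frac{J_{ij}}{A_{ij}}=\sum_{i\ne j}\phi_{ij}\ln\frac{w_{ij}}{w_{ji}}.\tag{1}$$

The two classes of random variables in Ref. [3] are special cases of

$$X=\sum_{i\neq j}\theta_{ij}\,n_{ij}(t)+\int_0^t f_{i(\tau)}\,d\tau,\tag{2}$$

where $n_{ij}(t)$ counts the jumps from $i$ to $j$. The first class has $f=0$. We call such a variable a *current* if $\theta_{ij}=-\theta_{ji}$ and an *activity* if $\theta_{ij}=\theta_{ji}$. Different links may carry different increments. The *second class* has $\theta=0$ and includes the time spent in a cluster. The coefficients $\theta$ and $f$ may be chosen for the concentration at which the uncertainty is evaluated, but they stay fixed when $c$ varies.

For $t\to\infty$, let $v=\langle X\rangle/t$, $2D=\mathrm{Var}(X)/t$ and $S=\dot v$, where a dot means $c\,\partial_c$. The inference time $\mathcal T$ of Ref. [3] is defined by

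$$\frac{(\delta c)^2}{c^2}=\frac{\mathcal T}{t},\qquad \mathcal T=\frac{2D}{S^2}.\tag{3}$$

We call $1/\mathcal T$ the precision and set it to zero if $S=0$.

Let $g$ solve the Poisson equation

$$f_i+\sum_j w_{ij}\eta_{ij}=v,\qquad \eta_{ij}\equiv\theta_{ij}+g_j-g_i.\tag{4}$$

Then

$$2D=\sum_{i\ne j}\phi_{ij}\eta_{ij}^2,\qquad S=\sum_{i\ne j}P_i\dot w_{ij}\eta_{ij}.\tag{5}$$

Expressions of this type are standard [10,11,13], and Appendix A gives a short derivation. We will often use Eq. (4) in reverse: any choice of $\theta$, $g$ and $v$ defines $f$, and hence a random variable that obeys Eq. (5).

## III. Optimal precision for an arbitrary receptor

A receptor is an irreducible process on $N$ states $x$, with rates $k_{xx'}(c)$, stationary distribution $\pi_x$ and entropy production $\sigma_{\rm rec}$. The dependence on $c$ is arbitrary.

A *two-component network* has states $(x,y)$, where $y$ takes finitely many values. The receptor jumps at fixed $y$ with the rates $k_{xx'}$. The internal variable $y$ jumps at fixed $x$, with rates that may depend on $x$ but not on $c$. The dissipation caused by the internal component is $\sigma=\sigma_{\rm tot}-\sigma_{\rm rec}$. A random variable is *internal* if $\theta$ vanishes on the jumps of the receptor.

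For a strictly positive distribution $\rho$ on the receptor states, define

$$\mathcal I(\rho)=\max_h\sum_{x\neq x'}\rho_x\left[2\dot k_{xx'}(h_{x'}-h_x)-k_{xx'}(h_{x'}-h_x)^2\right],\tag{6}$$

$$\ell(\rho)=\sum_{x\ne x'}\rho_xk_{xx'}\ln\frac{\rho_x\pi_{x'}}{\rho_{x'}\pi_x}.\tag{7}$$

Write the stationary distribution of a network as $P(x,y)=P_y\rho^y_x$. Every two-component network satisfies

$$\max_{X\ \rm internal}\frac1{\mathcal T}=\sum_yP_y\,\mathcal I(\rho^y),\qquad \sigma\ge\sum_yP_y\,\ell(\rho^y).\tag{8}$$

The last sum is the learning rate, and the inequality is known [14].

Our main technical result is the following. *For every receptor and every $\sigma>0$, the supremum of $1/\mathcal T$ over all two-component networks that dissipate at most $\sigma$, and over all their internal random variables, is*

$$\mathcal I^*(\sigma)=\sup\Big\{\sum_y\omega_y\mathcal I(\rho^y)\ :\ \sum_y\omega_y\rho^y=\pi,\ \ \sum_y\omega_y\ell(\rho^y)\le\sigma\Big\}.\tag{9}$$

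*Here $\omega$ is a probability vector, and $N+1$ values of $y$ suffice. If the number of internal states is unrestricted, the supremum over activities alone is also $\mathcal I^*(\sigma)$.*

The proof is in Appendix B. Optimizing over decompositions of a prior into posteriors is a familiar device in information design [15].

The function $\mathcal I^*$ is concave. At $\sigma=0$ it equals $\mathcal I(\pi)$, the precision of the best weighted occupation time of the receptor. For $\sigma\to\infty$ it tends to $\sum\pi_x\dot k_{xx'}^2/k_{xx'}$, the Fisher information rate of the receptor trajectory. Equation (9) therefore joins the Berg and Purcell limit to the maximum likelihood limit for any receptor.

That an activity suffices may be unexpected, since it cannot distinguish a jump from its reverse. The network can, however, store a current in a cyclic counter with $n$ positions. Only the rare reset of this counter must be nearly irreversible and counted, and the extra dissipation is of order $(\ln n)/n$.

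## IV. Inference of an external ligand concentration

### A. Precision per binding event

We now assume mass-action binding but allow a larger class of networks. Each state $i$ has a number $\nu_i$ of bound ligands. A *binding link* changes $\nu$ by one, and its rate in the binding direction is proportional to $c$. All other rates are independent of $c$, and all other links conserve $\nu$. Cooperativity, driven conformational changes and feedback onto the receptor are permitted.

The random variable must have no increment on binding links. Without this restriction one could count binding events directly and reach the maximum likelihood limit in equilibrium [2].

With $R$ the mean number of binding events per time, we define

$$E=\frac{1}{R\,\mathcal T}\tag{10}$$

and consider networks with $\sigma_{\rm tot}\le Rs$, where $s>0$. The Berg and Purcell limit is $E=1/2$, and the maximum likelihood limit is $E=1$. We define $m\in(0,1)$ and $s_b$ by

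$$4m\,\mathrm{artanh}\,m=s,\qquad s_b=s-4b\,\mathrm{artanh}\,b\quad(0\le b\le m).$$

Each bound below holds for this whole class of networks. We call a bound *sharp for a receptor* if two-component networks built on that receptor come arbitrarily close to it for every $s>0$.

### B. Activity

*Every random variable satisfies*

$$E\le E_A(s)=\frac{1+m^2}{2}.\tag{11}$$

*For every receptor that obeys detailed balance, this bound is sharp, even if only activities are allowed.*

Equation (9) thus gives $\mathcal I^*(Rs)=RE_A(s)$ for all such receptors, whatever their topology. The limit $s\to0$ shows that the dissipationless inference found in Ref. [3] is optimal: no equilibrium network exceeds $E=1/2$.

If the two classes may be combined, the optimal network is a fast two-state protein whose bias $\pm m$ follows the parity of $\nu$. For a two-state receptor this is the four-state model of Ref. [3] with a fast protein and $m=\tanh(\Delta\mu/4)$, where $\Delta\mu$ is the free energy of ATP hydrolysis.

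### C. Time spent in a cluster of states

*Every variable of the second class satisfies*

$$E\le E_2(s)=\frac12\max_{0\le b\le m}\left[1+b^2-\frac{4b^4}{4b^2+s_b}\right].\tag{12}$$

*For every receptor that obeys detailed balance, this bound is sharp, even if $X$ must be the time spent in a cluster of internal states.*

The dissipation is now divided into two parts. The part $4b\,\mathrm{artanh}\,b$ biases the binding links, and the remainder $s_b$ suppresses the noise of the other transitions.

### D. Current

For currents we take a single binding site, $\nu\in\{0,1\}$, that is occupied with probability $p$. Let $q=1-p$, $d=2p-1$ and $r=\max(p,q)$.

*Every current satisfies*

$$E\le E_J(s,p)=\frac12\max_{0\le b\le m}\left[1+b^2-\frac{(1+db^2)^2}{1+d^2b^2+r^2s_b}\right].\tag{13}$$

*For the two-state receptor this bound is sharp at every $p\in(0,1)$.*

A weaker but simpler consequence is

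$$\mathcal T\,\sigma_{\rm tot}\ge 2/r^2.\tag{14}$$

The corresponding tradeoff in Ref. [3] contains the model-dependent sensitivity $\partial\ln v/\partial\ln c$. Equation (14) contains only the occupancy.

The optimal design depends on $p$ and $s$. The maximum in Eq. (13) lies at $b=0$ exactly when $p>1/2$ and $s\le(4p-2)/p^2$. In this regime

$$E_J=\frac{p^2s}{2(1+p^2s)},\tag{15}$$

and all the free energy goes into a three-state cycle that runs while the receptor is free.

For $p<1/3$ and sufficiently small $s$, the maximum lies at the other end, $b=m$. Then $E_J=2q^2m^2/(1+d^2m^2)$, which is the fast-protein result of Ref. [3]. In this regime no larger network gives a better current than the four-state model.

### E. Comparison of the three random variables

The three optima have the following leading behavior.

| Random variable | $s\to0$ | $s\to\infty$ |
|---|---|---|
| Activity, or any variable | $1/2+s/8$ | $1-2e^{-s/2}$ |
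| Time spent in a cluster | $1/2+s/32$ | $1-2/s$ |
| Current | $r^2s/2$ | $1-2p^2/(r^2s)$ |

For example, $E=0.9$ costs about $5.2\,k_BT$ per binding event with an activity and about $28\,k_BT$ with the time spent in a cluster.

For $p\ge1/2$ we have $E_J\le E_2$ at every $s$. For $p<1/2$, the time spent in a cluster is better at small $s$ and the current is better at large $s$.

### F. Comparison to related work

The closest result is that of Harvey, Lahiri and Ganguli [8]. For the time spent bound by a receptor with one free state, they proved $E\le\min\{1,\,1/2+s/8\}$ and explored the optimum numerically. Since $m^2<\min\{1,s/4\}$, Eq. (11) is strictly stronger for every $s>0$. It also covers more networks and variables, and it cannot be improved. For their variable, Eq. (12) shows that the initial slope is at most $1/32$ rather than $1/8$.

For currents and second-class variables, keeping only the receptor links in Eq. (5) gives an inequality that also follows from the link-resolved relations of Refs. [10–12]. The convexity argument for $b\,\mathrm{artanh}\,b$ is the one used for thermodynamic-kinetic uncertainty relations [12,16]. These works do not optimize over networks, and they do not contain Eq. (9), the optimality of the activity, or Eq. (13).

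The function in Eq. (12) has appeared in another problem. The quantity $2-2E_2(s)$ equals the bound of Pietzonka and Coghi [9] on the Fano factor of a traffic, with an entropy production of $s/2$ per count. The splitting of the dissipation into two parts and the use of a long, weakly biased chain go back to their work.

The independence of Eq. (11) from the structure of the receptor agrees with the finding that cooperativity does not improve the signal-to-noise ratio [17]. References [18,19] treat a different readout, the instantaneous number of phosphorylated proteins.

## V. Conclusion

We have found the exact relation between dissipation and inference time for time-additive internal random variables. For any receptor it is given by Eq. (9), and it is reached by an activity. For ligand binding, Eqs. (11)–(13) give the optimum for the activity, the time spent in a cluster and the current. In the setting of concentration sensing, this answers the question raised in Ref. [3].

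The optima are suprema, approached with fast internal rates and in some cases with many internal states. They refer to long times and to a given working concentration. As in Ref. [3], the cost of recording $X$ is not included. Our optimal activity uses unequal increments, and the optimum for the unweighted number of internal transitions remains open.

## Appendix A: Dispersion, response and auxiliary variables

### 1. Derivation of Eq. (5)

Equation (4) has a solution because $v=\sum_iP_i(f_i+\sum_jw_{ij}\theta_{ij})$ and the process is irreducible. The process $X+g_{i(t)}-g_{i(0)}-vt$ jumps by $\eta_{ij}$, and between jumps it has slope $-\sum_jw_{ij}\eta_{ij}$. It is therefore a martingale with stationary variance $t\sum\phi_{ij}\eta_{ij}^2$. It differs from $X-vt$ by a bounded amount, which gives $D$.

Keep $\eta$ fixed and change the concentration to $c'$. The differences $g_j-g_i$ have zero stationary mean, so $v(c')=\sum_iP_i(c')[f_i+\sum_jw_{ij}(c')\eta_{ij}]$. Subtracting Eq. (4) gives

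$$v(c')-v(c)=\sum_{i\ne j}P_i(c')\,[w_{ij}(c')-w_{ij}(c)]\,\eta_{ij},$$

and the limit $c'\to c$ gives $S$.

### 2. Replacing the term $f$

We append a variable $z$ to the internal state. Its rates do not depend on $c$, and the original rates do not depend on $z$. The result is again a two-component network. Time is measured in a fixed unit.

**(a) By an activity.** Add a constant to $f$ so that $f_i>0$, which changes neither $D$ nor $S$. Let $z\in\{0,1\}$ flip in both directions with rate $\gamma f_i$. Replace the term $f$ by an increment $1/\gamma$ for each flip.

Equation (4) holds with the same $g$. Thus $S$ is unchanged, and so is $\sigma_{\rm tot}$ by Eq. (1). The quantity $2D$ increases by $\sum_iP_if_i/\gamma$, which vanishes for $\gamma\to\infty$. This is the mechanism of dissipationless inference in Ref. [3].

**(b) By the time spent in a cluster.** Suppose $\theta=0$. Let $z$ jump from 0 to 1 with rate $\gamma(1/2+\epsilon f_i)$ and back with rate $\gamma(1/2-\epsilon f_i)$, where $\epsilon$ is small. For the time spent at $z=1$, substitution shows that Eq. (4) is solved by $\epsilon g_i+z/\gamma$, with velocity $1/2+\epsilon v$. The new response is $\epsilon S$, and the new value of $2D$ is at most $2\epsilon^2D+1/\gamma$.

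By Kirchhoff's law, the current from $(i,0)$ to $(i,1)$ is at most $\sum_jA_{ij}$ in magnitude. The second form of Eq. (1) then shows that $\sigma_{\rm tot}$ changes by $O(\epsilon)$, uniformly in $\gamma$. With $\gamma=\epsilon^{-3}$ and $\epsilon\to0$, the original precision and dissipation are recovered.

**(c) By a current.** Suppose $f$ equals $f_0$ on a cluster of probability $P_\Gamma$ and vanishes elsewhere. While the system is in this cluster, let $z$ move on a three-state ring with rates $\gamma(1\pm\lambda)/2$. Replace the term $f$ by increments $\pm f_0/(\gamma\lambda)$ for these jumps.

Again $g$ and $S$ are unchanged. The added dissipation is $\sigma_1=2P_\Gamma\gamma\lambda\,\mathrm{artanh}\,\lambda$. For $\lambda\to0$ at fixed $\sigma_1$, the increase of $2D$ is

$$\frac{P_\Gamma f_0^2}{\gamma\lambda^2}\longrightarrow\frac{2(P_\Gamma f_0)^2}{\sigma_1}.\tag{A1}$$

## Appendix B: Derivation for an arbitrary receptor

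### 1. A given network

Only receptor jumps contribute to $S$, and for them $\eta=g(x',y)-g(x,y)$. Write $1/\mathcal T=\max_a(2aS-2a^2D)$ and discard the nonnegative contribution of the internal links to $D$. For each $y$, what remains is $P_y$ times the sum in Eq. (6) with $h_x=a\,g(x,y)$. Hence $1/\mathcal T\le\sum_yP_y\mathcal I(\rho^y)$.

Conversely, let $g(\cdot,y)$ be a maximizer in Eq. (6) for $\rho^y$. Set $\theta_{ij}=g_i-g_j$ on internal links, so that $\eta=0$ there, and define $f$ by Eq. (4). At the maximizer $S=2D=\sum_yP_y\mathcal I(\rho^y)$, so equality holds.

Since $\sum_yP_y\rho^y=\pi$, the receptor links contribute

$$\sum_yP_y\sum_{x\neq x'}\rho^y_xk_{xx'}\ln\frac{\rho^y_xk_{xx'}}{\rho^y_{x'}k_{x'x}}=\sigma_{\rm rec}+\sum_yP_y\ell(\rho^y)$$

to the first form of Eq. (1). The internal links contribute a nonnegative amount. This proves Eq. (8), and with it $1/\mathcal T\le\mathcal I^*(\sigma)$.

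### 2. Properties of $\mathcal I^*$

For a fixed finite family $\{\rho^y\}$, Eq. (9) is a linear program in $\omega$ with $N+1$ constraints. It therefore has an optimizer with at most $N+1$ nonzero weights.

Mixing two families shows that $\mathcal I^*$ is concave. Maximizing each term of Eq. (6) separately shows that $\mathcal I^*\le\sum\pi_x\dot k_{xx'}^2/k_{xx'}$. Thus $\mathcal I^*$ is finite, and continuous for $\sigma>0$.

With $\psi=\rho/\pi$, we have $\ell(\rho)\ge\sum\pi_xk_{xx'}(\psi_x-\psi_{x'})=0$, with equality only for $\rho=\pi$. Hence $\mathcal I^*(0)=\mathcal I(\pi)$.

For large $\sigma$, take $\omega_y=\pi_y$ and $\rho^y_x=(1-\epsilon)\delta_{xy}+\epsilon\pi_x$. In Eq. (6) choose $h_y=0$ and $h_x=\dot k_{yx}/k_{yx}$ for the neighbors $x$ of $y$. The limit $\epsilon\to0$ gives the Fisher information rate.

### 3. Realization by a network

Take a family of $M$ distributions with positive weights that is admissible in Eq. (9) for some $\sigma'<\sigma$. Set $P(x,y)=\omega_y\rho^y_x$. Let $I(x,y)$ be the net inflow into $(x,y)$ through receptor jumps. Stationarity of $\pi$ gives $\sum_yI(x,y)=0$.

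Join each pair $(x,y)$, $(x,y')$ by a link with current $[I(x,y)-I(x,y')]/M$ and a large activity $A$. Define the rates as flux divided by probability. Kirchhoff's law then holds in every state, so $P$ is stationary.

The internal links dissipate $O(1/A)$, so the network dissipates less than $\sigma$ for large $A$. By Eq. (8), its best precision is $\sum_y\omega_y\mathcal I(\rho^y)$. Letting $\sigma'\to\sigma$ proves Eq. (9).

### 4. Realization by an activity

Start from such a network and its optimal variable, for which $\eta=0$ on internal links. Orient the $L$ internal links $e$ that have $\theta_e\neq0$. Give each of them a counter $z_e\in\{0,\dots,n-1\}$, which changes by $\pm1$ modulo $n$ when the link is crossed.

The enlarged network has the stationary distribution $P_i/n^L$. Define

$$G(i,z)=g_i+\sum_e\theta_ez_e.$$

Across a receptor link, $G$ changes by the original $\eta$. Across an internal link it does not change, except on the *reset* links, where $z_e$ passes from $n-1$ to $0$ and $G$ changes by $-n\theta_e$.

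Each link $e$ has $n^{L-1}$ reset copies. On each copy we change the two fluxes to

$$n^{-L}\left(|J_e|+n^{-2}\right)\ \text{along the current},\qquad n^{-L-2}\ \text{against it}.$$

The current is unchanged, so the same distribution remains stationary. These copies together dissipate $(|J_e|/n)\ln(1+n^2|J_e|)$. All other links together dissipate no more than in the original network.

Use $G$ in place of $g$. Put increments only on the reset links, equal in both directions and chosen so that $\eta=0$ along the current. Against the current we then have $|\eta|=2n|\theta_e|$. The reset copies of $e$ therefore add $4\theta_e^2/n$ to $2D$, while $S$ is unchanged.

If the enlarged network is disconnected, connect it by further internal links with equal fluxes $\delta$ in both directions and no increment. They dissipate nothing and add $O(\delta)$ to $D$.

Define $f$ by Eq. (4) and remove it by construction (a). The resulting variable is an activity. Taking $\gamma\to\infty$, $\delta\to0$ and then $n\to\infty$ recovers the original precision, with a vanishing excess of dissipation.

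## Appendix C: Derivation of the bounds for ligand binding

### 1. Binding links

Orient each binding link $e$ in the binding direction, and let $b_e=J_e/A_e$. The mean of $\nu$ is stationary, so $\sum_eJ_e=0$ and $\sum_eA_e=2R$. An overbar denotes the average over binding links with weights $A_e/2R$. Then $\overline{b_e}=0$. Define

$$b^2=\overline{b_e^2},\qquad \xi=\overline{\eta_e},\qquad\kappa=\overline{b_e\eta_e},\qquad\beta^2=\overline{(\eta_e-\xi)^2},$$

with $b,\beta\ge0$. Because $\overline{b_e}=0$, the Cauchy–Schwarz inequality gives $|\kappa|\le b\beta$.

On a binding link $\theta=0$, so $\eta$ is antisymmetric, and the binding flux is $A_e(1+b_e)/2$. Write the contribution of all other links to $2D$ as $2R\zeta^2$, with $\zeta\ge0$. Equation (5) becomes

$$S=R(\xi+\kappa),\qquad 2E=\frac{(\xi+\kappa)^2}{\xi^2+\beta^2+\zeta^2}.\tag{C1}$$

The function $H(u)=\sqrt u\,\mathrm{artanh}\sqrt u=\sum_{k\ge0}u^{k+1}/(2k+1)$ is increasing and convex. The binding links therefore dissipate

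$$4R\,\overline{H(b_e^2)}\ge4Rb\,\mathrm{artanh}\,b.$$

It follows that $b\le m$ and that the other links dissipate at most $Rs_b$.

Inserting $|\xi+\kappa|\le|\xi|+b\beta$ in Eq. (C1) and applying the Cauchy–Schwarz inequality gives $2E\le1+b^2$. This proves Eq. (11).

### 2. Second class

Consider a set of links on which $\eta$ is antisymmetric. Let $V=\sum J\eta$ and $W=\sum A\eta^2$, and let $\sigma'$ be the dissipation of this set. Since $\sigma'\ge2\sum J^2/A$,

$$V^2\le W\sigma'/2.\tag{C2}$$

For the second class, $\eta$ is a difference of $g$, so $\sum J\eta$ over all links vanishes. The binding links contribute $2R\kappa$ to this sum. Applying Eq. (C2) to the other links gives $|\kappa|\le\zeta\sqrt{s_b}/2$.

For any real $a$, write $\xi+\kappa=\xi+(1-a)\kappa+a\kappa$. Bound the second term with $\beta$ and the third with $\zeta$. Equation (C1) then yields

$$2E\le1+(1-a)^2b^2+a^2s_b/4.$$

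The choice $a=4b^2/(4b^2+s_b)$ gives Eq. (12).

### 3. Currents

For a current, $f=0$ and $\eta$ is antisymmetric on all links. Let $V_0$ and $V_1$ be the sums of $J\eta$ over the links within $\nu=0$ and within $\nu=1$. Multiply Eq. (4) by $P_i$ and sum, first over the free states and then over all states:

$$S+V_0=qv,\qquad 2R\kappa+V_0+V_1=v.$$

Eliminating $v$ gives

$$R(\xi+d\kappa)=qV_1-pV_0.\tag{C3}$$

Apply Eq. (C2) to each of the two sets and combine the results with the Cauchy–Schwarz inequality. This gives $|\xi+d\kappa|\le r\zeta\sqrt{s_b}$.

Now write $\xi+\kappa=(1-a)\xi+(1-ad)\kappa+a(\xi+d\kappa)$. As before,

$$2E\le(1-a)^2+(1-ad)^2b^2+a^2r^2s_b.\tag{C4}$$

The choice $a=(1+db^2)/(1+d^2b^2+r^2s_b)$ gives Eq. (13). The choice $a=1$ gives $2E\le4q^2b^2+r^2s_b\le r^2s$, which is Eq. (14).

### 4. Location of the maximum and limits

Let $B(u)$ be the bracket in Eq. (13) as a function of $u=b^2$. The square of an affine function divided by a positive concave function is convex, so $B$ is concave. With the optimal $a$ above,

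$$B'(u)=(1-ad)^2-4r^2a^2H'(u).$$

The maximum lies at $b=0$ if and only if $B'(0)\le0$, that is, $1+r^2s\le d+2r$. This is the condition for Eq. (15).

The maximum lies at $b=m$ if and only if $q^2\ge r^2H'(m^2)(1+dm^2)^2$. Since $H'(u)=1+2u/3+O(u^2)$, this holds for $p<1/3$ and small $m$.

For $d\ge0$ we have $b^2(1+d^2b^2)\le(1+db^2)^2$ and $2rb^2\le1+db^2$. The subtracted term in Eq. (13) is then at least as large as that in Eq. (12), so $E_J\le E_2$.

The small-$s$ entries of the table follow from $s_b=s-4b^2+O(s^2)$. For large $s$, a maximizer in Eq. (12) or (13) must have $b\to1$, and $s_b\le s$. The choice $1-b^2=s^{-2}$ gives $s_b=s-O(\ln s)$ and is therefore optimal to leading order.

## Appendix D: Networks that reach the bounds

### 1. Parity network and Eq. (11)

Take any receptor that obeys detailed balance. Let $R_x$ be the sum of the one-way equilibrium fluxes of the binding links attached to $x$, so that $\sum_xR_x=2R$. Fix $0<b<m$ and real numbers $\xi$ and $\kappa$. With $\chi_x=(-1)^{\nu_x}$ and $y=\pm1$, set

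$$P(x,y)=\frac{\pi_x}{2}(1+by\chi_x),\qquad g(x,y)=\xi\nu_x-\frac{\kappa}{2b}\,y\chi_x.\tag{D1}$$

Receptor links that conserve $\nu$ carry no current and have $\eta=0$. A binding link that starts from $(x,y)$ has $b_e=by\chi_x$ and $\eta_e=\xi+(\kappa/b)y\chi_x$. Thus $b$, $\xi$ and $\kappa$ have the meaning they had in Appendix C, and $\beta^2=\kappa^2/b^2$. The receptor links dissipate $4Rb\,\mathrm{artanh}\,b$.

The net outflow from $(x,y)$ through receptor links is $by\chi_xR_x$. Kirchhoff's law therefore holds if an internal current $J_x=bR_x$ flows from $y=-\chi_x$ to $y=\chi_x$.

Let one link with activity $A\to\infty$ carry this current, so that its dissipation vanishes. Choose its increment such that $\eta=0$ on it. With $\xi=1$ and $\kappa=b^2$, Eq. (C1) gives $2E=1+b^2$. Letting $b\to m$ shows that Eq. (11) is sharp. By Appendix B 4, it is also sharp for activities.

### 2. Second class

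Set $\theta=0$ and fix $0<s_1<s_b$. Replace each internal link by a chain of $n$ links through the values $y=-1,-1+2/n,\dots,1$. Use Eq. (D1) for $g$ at all these values.

Give each intermediate state the probability $\delta\pi_x$, and multiply the original probabilities and currents by $1-(n-1)\delta$. The receptor links at intermediate $y$ carry no current, and their contributions to $S$ and $D$ vanish for $\delta\to0$. We take this limit first.

Give each link of the chain at $x$ the activity $J_x/\lambda$, and omit the chain if $J_x=0$. Choose $\lambda$ such that $4nb\,\mathrm{artanh}\,\lambda=s_1$. The chains then dissipate $Rs_1$ in total.

Each of their links has $|\eta|=|\kappa|/(nb)$. They therefore contribute $2R\kappa^2/(n\lambda b)$ to $2D$, which tends to $8R\kappa^2/s_1$ for $n\to\infty$. Hence

$$2E\to\frac{(\xi+\kappa)^2}{\xi^2+\kappa^2/b^2+4\kappa^2/s_1}.$$

The maximum over $\xi$ and $\kappa$ is the bracket in Eq. (12) with $s_1$ in place of $s_b$. Construction (b) converts $X$ into the time spent in an internal cluster. Letting $s_1\to s_b$ and optimizing over $b$ shows that Eq. (12) is sharp.

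### 3. Currents

Take the two-state receptor, $x=\nu\in\{0,1\}$, and the parity network with internal activity $A$. Choose antisymmetric increments such that $\eta=\pm\alpha_x$ on the internal link at $x$.

By Eq. (4), the difference between the two values of $f(x,y)$ at fixed $x$ is a constant plus $\alpha_x$ times the sum of the two internal rates. These rates are of order $A$. We can therefore choose $\alpha_x=O(1/A)$ such that $f$ depends only on $x$. For $A\to\infty$, the internal links contribute neither dispersion nor dissipation.

Repeating the derivation of Eq. (C3) with the term $f$ included gives

$$R(\xi+d\kappa)=pq\,[f(1)-f(0)]+O(1/A).$$

Choose $v$ such that $f$ vanishes in the more probable receptor state. The stationary mean of $f$ then tends in magnitude to $R|\xi+d\kappa|/r$.

Apply construction (c) with dissipation $Rs_1$, where $0<s_1<s_b$. The resulting variable is a current, and Eq. (A1) gives

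$$2E\to\frac{(\xi+\kappa)^2}{\xi^2+\kappa^2/b^2+(\xi+d\kappa)^2/(r^2s_1)}.$$

Inverting the $2\times2$ quadratic form in the denominator shows that the maximum over $\xi$ and $\kappa$ is

$$1+b^2-\frac{(1+db^2)^2}{1+d^2b^2+r^2s_1}.$$

We let $s_1\to s_b$ and take the supremum over $0<b<m$. By continuity, this supremum equals the maximum in Eq. (13).
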